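\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rX}{\mathrm{X}}
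\newcommand{\rd}{\mathrm{d}}
\newcommand{\srd}{\,\mathrm{d}}
\newcommand{\mre}{\mathrm{e}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\frF}{\mathfrak{F}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\del}{\partial}
\newcommand{\nH}[1]{\|#1\|_{\bH}}
\newcommand{\nV}[1]{\|#1\|_{\bV}}
\newcommand{\nD}[1]{\|#1\|_{\bD}}
\newcommand{\nK}[1]{\|#1\|_{\bK}}
\DeclareMathOperator{\mdiv}{div}

\begin{document}

\title[Stochastic Navier-Stokes equations coupled to a damped plate]{Stochastic Navier-Stokes equations coupled to a damped plate: an elementary approach and a missing boundary flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary treatment of strong pathwise solutions for a two-dimensional Navier-Stokes fluid coupled across a fixed interface to a damped plate, with additive noise in both equations. The proof uses one self-adjoint operator, one contraction, and two estimates.

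Brandt, Hieber, and Roy stated that these solutions are global for all data. Their energy estimate omits the flux of kinetic energy through the interface, and we show by an example that the resulting inequality is false. If the plate is loaded by the Bernoulli pressure, the flux cancels, and we obtain the full conclusion of their theorem. For the system as they wrote it, we prove existence, uniqueness, and regularity up to a maximal time. This time can be finite only if the accumulated inflow of energy is unbounded, and we bound the probability of that event explicitly. Global existence for large data in this system is not proved here and remains open.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns strong pathwise solutions for a viscous incompressible fluid in a periodic channel whose upper wall is a damped plate, when both are driven by noise. Brandt, Hieber, and Roy \cite[Thm.~6.1]{BHR} stated that such solutions exist globally for data of any size, and our aim was to find a simpler proof. We reach this aim only in part. \emph{We do not prove global existence for large data for the system exactly as it is written in \cite{BHR}.} The argument given there does not prove it either, because a cubic boundary term is missing from its basic energy estimate. We give a short proof of local well-posedness with the stated regularity, and we reduce global existence to a bound on the missing term. For the standard coupling in which this term cancels, the same proof gives global existence for all data.

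For the two-dimensional Navier-Stokes equations with no-slip conditions, global regularity follows from the energy identity and Ladyzhenskaya's inequality \cite{Lad,Tem}. Additive noise can be included by subtracting a linear stochastic process, an idea that goes back to Bensoussan and Temam \cite{BT}; see also Flandoli \cite{Fla}. The energy identity requires the convective term to do no work. This fails when fluid crosses the boundary, a well-known obstacle for outflow conditions \cite{HRT}.

In fluid-structure interaction (FSI) on a moving domain, no fluid crosses the interface. Grandmont and Hillairet \cite{GH} obtained global strong solutions in that setting for a viscoelastic beam. If the interface is kept fixed, one usually either drops the convective term, as in Chueshov and Ryzhkova \cite{CR}, or adds a quadratic term to the balance of stresses. The second device appears in Lions \cite{Lio} and in Barbu, Gruji\'c, Lasiecka, and Tuffaha \cite{BGLT}. Geredeli, Lin, McKnight, and Rahman \cite{GLMR} use it for a plate. For weak solutions of stochastic FSI problems, we refer to Kuan and \v{C}ani\'c \cite{KC}, Tawri and \v{C}ani\'c \cite{TC}, and Breit, Mensah, and Moyo \cite{BMM}.

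Let us state the problem. For $L>0$, put $\T=\R/L\mathbb{Z}$ and $\cF=\T\times(-1,0)$, with upper boundary $\Gamma=\T\times\{0\}$ and lower boundary $\Gamma_b=\T\times\{-1\}$. We identify $\Gamma$ with $\T$. The unknowns are the fluid velocity $u$, the pressure $p$, the plate displacement $\eta$, and the plate velocity $w$. Given a cylindrical Wiener process $W$ on a separable Hilbert space $\cH$ and a parameter $\kappa\in\{0,1\}$, we consider
\begin{equation}\label{eq:FSI}
\left\{
\begin{aligned}
\rd u+\bigl((u\cdot\nabla)u-\Delta u+\nabla p\bigr)\srd t&=f\srd W,\quad \mdiv u=0, &&\text{in }\cF,\\
\rd w+\del_x^4(\eta+w)\srd t&=\bigl(p|_\Gamma+\tfrac{\kappa}{2}w^2\bigr)\srd t+g\srd W,\quad \del_t\eta=w, &&\text{on }\T,\\
u|_\Gamma&=w\mre_2,\quad u|_{\Gamma_b}=0,\\
(u,w,\eta)(0)&=(u_0,w_0,\eta_0).
\end{aligned}
\right.
\end{equation}
The case $\kappa=0$ is \cite[(1.7)]{BHR}. Indeed, $\del_yu_2=-\del_xu_1=0$ on $\Gamma$, so the normal stress on the plate reduces to $p$. In \cite{BHR}, the plate equation is projected onto functions of mean zero, which only changes the additive constant in $p$. For $\kappa=1$, the plate is loaded by the Bernoulli pressure $p+\frac12|u|^2$, as in \cite{GLMR}. Without noise, the energy
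\begin{equation}\label{eq:energy}
\cE=\|u\|_{\rL^2(\cF)}^2+\|w\|_{\rL^2(\T)}^2+\|\del_x^2\eta\|_{\rL^2(\T)}^2
\end{equation}
satisfies
\begin{equation}\label{eq:balance}
\cE'+2\|\nabla u\|_{\rL^2(\cF)}^2+2\|\del_x^2w\|_{\rL^2(\T)}^2=-(1-\kappa)\int_\T w^3\srd x.
\end{equation}
The right-hand side is the term that is missing in \cite{BHR}.

Here is our result in words. Theorem~\ref{thm:main} gives the full statement.

\begin{thm}\label{thm:intro}
For all data admitted in \cite[Thm.~6.1]{BHR}, the system \eqref{eq:FSI} has a unique maximal strong pathwise solution, with the regularity stated there on its interval of existence.
\begin{enumerate}[(a)]
\item If $\kappa=1$, the solution is almost surely global.
\item If $\kappa=0$, then almost surely it continues for as long as $\int_0^t\int_\T w^3\srd x\srd s$ stays bounded from below.
\item If $\kappa=0$, it is global with probability close to one when the initial energy and the $\rL^2$-norm of the noise are small, however large the higher norms of the data are.
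\end{enumerate}
\end{thm}

The approach of \cite{BHR} applies the Helmholtz projection to the fluid alone. The resulting operator matrix has a coupled domain. It is analyzed with Stokes and Neumann liftings, an added mass operator, perturbation theorems for the $\cH^\infty$-calculus, and a study of the essential spectrum. Abstract theorems on stochastic maximal regularity and quasilinear equations are then applied. That approach is designed to cover $\rL^q$-spaces, which we do not treat.

In the Hilbert space setting of the global theorem, none of these tools is needed. We project the pair $(u,w)$ orthogonally, which removes the pressure from both equations at once. The fluid viscosity and the plate damping then form a single self-adjoint operator $A$ with compact inverse. The elastic force $\del_x^4\eta$ is a perturbation on short time intervals, because $\eta$ is a time integral of $w$. The linear stochastic problem splits into scalar equations in the eigenbasis of $A$. Finally, one test with $A$ applied to the solution bounds all higher norms together.

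The ingredients are known. Spaces of coupled fluid and plate velocities are used in \cite{CR,BaT,GLMR}, and a self-adjoint operator of this kind is used for rigid bodies by Takahashi and Tucsnak \cite{TT}. The higher-order estimate is the classical one for two-dimensional fluids \cite{Tem}. The splitting into a linear stochastic part and a pathwise remainder is also the starting point of \cite{BHR}, but we use no result of that paper. Apart from textbook functional analysis and stochastic calculus, we only need $\rH^2$-regularity for the stationary Stokes equations.

Section~\ref{sec:prelim} fixes the function spaces, and Section~\ref{sec:op} treats the operator $A$. Section~\ref{sec:lin} constructs the stochastic convolution and compares our assumptions with those of \cite{BHR}. Local solutions are built in Section~\ref{sec:loc}, and the main theorem is proved in Section~\ref{sec:glob}. Section~\ref{sec:gap} describes the gap in \cite{BHR} and the question that remains.

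\section{Preliminaries}\label{sec:prelim}

We collect the spaces and the two classical estimates used below. All functions are periodic in $x$, the subscript $\mathrm m$ indicates mean zero on $\T$, and $(\cdot,\cdot)$ denotes $\rL^2$ inner products. We write $\bu=(u,w)$ and $\bv=(v,z)$ for pairs of fluid and plate velocities, and we set
\[
\bL=\rL^2(\cF)^2\times\rL^2(\T),\qquad
\bG=\bigl\{(\nabla q,-q|_\Gamma):q\in\rH^1(\cF)\bigr\},\qquad
\bH=\bG^\perp\subset\bL.
\]
By the trace and Poincar\'e inequalities, the map $q\mapsto(\nabla q,-q|_\Gamma)$ is an isomorphism from $\rH^1(\cF)$ onto $\bG$. Thus $\bG$ is closed, and it is the kernel of the orthogonal projection $\Pi\colon\bL\to\bH$. We further define
\[
\begin{aligned}
\bV&=\bigl\{(u,w)\in\rH^1(\cF)^2\times\rH_{\mathrm m}^2(\T):\mdiv u=0,\ u|_\Gamma=w\mre_2,\ u|_{\Gamma_b}=0\bigr\},\\
\bD&=\bV\cap\bigl(\rH^2(\cF)^2\times\rH^4(\T)\bigr),\qquad \bK=\rH_{\mathrm m}^4(\T),
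\end{aligned}
\]
with $\nK{\eta}=\|\del_x^4\eta\|_{\rL^2}$. The divergence theorem gives
\begin{equation}\label{eq:div}
(\nabla q,v)=(q|_\Gamma,z)\qquad\text{for }q\in\rH^1(\cF)\text{ and }(v,z)\in\bV,
\end{equation}
so $\bV\subset\bH$. By Poincar\'e's inequality, $\bV$ is a Hilbert space for the inner product
\[
a(\bu,\bv)=(\nabla u,\nabla v)+(\del_x^2w,\del_x^2z),
\]
and the norm $\nV{\bu}=a(\bu,\bu)^{1/2}$ is equivalent to that of $\rH^1\times\rH^2$.

We use Ladyzhenskaya's inequality \cite{Lad} in the form
\begin{equation}\label{eq:Lad}
\|\varphi\|_{\rL^4(\cF)}^2\le C\|\varphi\|_{\rL^2(\cF)}\|\varphi\|_{\rH^1(\cF)}.
\end{equation}
We also use the classical regularity theorem for the Stokes equations. See \cite[Ch.~I, Prop.~2.3]{Tem}, and \cite[Lemma~1]{GH} for the periodic channel.

\begin{lem}\label{lem:Stokes}
For $F\in\rL^2(\cF)^2$ and $w\in\rH^2_{\mathrm m}(\T)$, there are $u\in\rH^2(\cF)^2$ and $q\in\rH^1(\cF)$ such that $-\Delta u+\nabla q=F$, $\mdiv u=0$, $u|_\Gamma=w\mre_2$, and $u|_{\Gamma_b}=0$.
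\end{lem}

\section{Self-adjointness of the fluid-structure operator}\label{sec:op}

This section contains all the operator theory that we need. Define
\[
A\colon\bD\to\bH,\qquad A(u,w)=\Pi(-\Delta u,\del_x^4w).
\]

\begin{thm}\label{thm:A}
The operator $A$ is self-adjoint and positive on $\bH$, with compact inverse. Moreover, $\rD(A^{1/2})=\bV$,
\begin{equation}\label{eq:form}
(A\bu,\bv)=a(\bu,\bv)\qquad\text{for }\bu\in\bD\text{ and }\bv\in\bV,
\end{equation}
and the norm $\nD{\bu}\coloneqq\nH{A\bu}$ is equivalent on $\bD$ to that of $\rH^2\times\rH^4$.
\end{thm}

\begin{proof}
Let $(u,w),(v,z)\in\bV$ with $u\in\rH^2(\cF)^2$. On $\Gamma$ we have $\del_yu\cdot v=z\,\del_yu_2=-z\,\del_xu_1=0$. Hence
\begin{equation}\label{eq:Green}
(-\Delta u,v)=(\nabla u,\nabla v).
\end{equation}
This gives \eqref{eq:form}, so $A$ is symmetric, positive, and injective.

To prove surjectivity, let $(F,G)\in\bH$. The Riesz theorem yields $\bu=(u,w)\in\bV$ with
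\begin{equation}\label{eq:weak}
a(\bu,\bv)=(F,v)+(G,z)\qquad\text{for all }\bv=(v,z)\in\bV.
\end{equation}
Let $(\tilde u,q)$ be given by Lemma~\ref{lem:Stokes} for these $F$ and $w$. Then $v=u-\tilde u$ satisfies $(v,0)\in\bV$ and $(\nabla u,\nabla v)=(F,v)=(\nabla\tilde u,\nabla v)$. Therefore $u=\tilde u\in\rH^2(\cF)^2$. Add a constant to $q$ so that $G+q|_\Gamma$ has mean zero. By Lemma~\ref{lem:Stokes}, every $z\in\rH_{\mathrm m}^2(\T)$ is the second component of some $(v,z)\in\bV$. From \eqref{eq:weak}, \eqref{eq:Green}, and \eqref{eq:div}, we obtain
\[
(\del_x^2w,\del_x^2z)=(F+\Delta u,v)+(G,z)=(G+q|_\Gamma,z).
\]
Thus $\del_x^4w=G+q|_\Gamma\in\rL^2(\T)$. It follows that $\bu\in\bD$ and
\[
(F,G)=(-\Delta u,\del_x^4w)+(\nabla q,-q|_\Gamma).
\]
Applying $\Pi$ gives $A\bu=(F,G)$.

The space $\bD$ is closed in $\rH^2\times\rH^4$, so the open mapping theorem gives the equivalence of norms. Consequently, $A^{-1}$ is a compact, symmetric, positive, and injective operator on $\bH$. Hence $A$ is self-adjoint, and $\bH$ has an orthonormal basis $(\phi_j)$ with $A\phi_j=\lambda_j\phi_j$ and $\lambda_j>0$. By \eqref{eq:form}, we have $a(\bv,\phi_j)=\lambda_j(\bv,\phi_j)$ for $\bv\in\bV$. So $(\lambda_j^{-1/2}\phi_j)$ is an orthonormal basis of $\bV$, which means that $\bV=\rD(A^{1/2})$.
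\end{proof}

For $t>0$, we introduce
\[
\cS_t=\rC([0,t];\bV)\cap\rL^2(0,t;\bD),\qquad \cM_t=\rH^1(0,t;\bH)\cap\rL^2(0,t;\bD),
\]
and we give $\cS_t$ the maximum of its two norms. Extension to $\R$, Plancherel's theorem, and the inequality $|\xi|^\theta\lambda_j^{1-\theta}\le|\xi|+\lambda_j$ show that
\begin{equation}\label{eq:mixed}
\cM_t\subset\rH^\theta(0,t;\rD(A^{1-\theta}))\qquad\text{for }\theta\in[0,1].
\end{equation}

\begin{cor}\label{cor:MR}
For $\bv_0\in\bV$ and $\br\in\rL^2(0,t;\bH)$, the problem $\bv'+A\bv=\br$, $\bv(0)=\bv_0$, has a unique solution $\bv\in\cM_t\cap\cS_t$. The function $\nV{\bv}^2$ is absolutely continuous, and
\begin{equation}\label{eq:MR}
\frac{\rd}{\rd t}\nV{\bv}^2+\nD{\bv}^2\le\nH{\br}^2,\qquad
\|\bv\|_{\cS_t}\le\nV{\bv_0}+\|\br\|_{\rL^2(0,t;\bH)}.
\end{equation}
\end{cor}

\begin{proof}
In the basis $(\phi_j)$, the equation reads $c_j'+\lambda_jc_j=r_j$. Hence
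\[
(\lambda_jc_j^2)'+2\lambda_j^2c_j^2=2\lambda_jc_jr_j\le\lambda_j^2c_j^2+r_j^2.
\]
Integrating in time shows that $\sum_j\lambda_j\sup c_j^2$ and $\sum_j\lambda_j^2\int c_j^2$ are finite. So $\sum_jc_j\phi_j$ converges in $\cS_t$, and summing the integrated identities gives the assertions.
\end{proof}

\section{The linear stochastic problem}\label{sec:lin}

We now fix the stochastic setting and construct the stochastic convolution one mode at a time. The process $W$ is a cylindrical Wiener process with respect to a filtration $(\frF_t)$ on a probability space with measure $\bP$. After augmentation, we may assume the usual conditions. We write $\cL_2$ for Hilbert-Schmidt operators and refer to \cite[Ch.~4]{DZ} for stochastic integration. Fix $T\in(0,\infty)$. Our assumptions on the data are as follows.

\begin{enumerate}[(A1)]
\item The initial datum $(\bu_0,\eta_0)$, where $\bu_0=(u_0,w_0)$, is an $\frF_0$-measurable element of $\bV\times\bK$.
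\item The coefficient $(f,g)\in\rL^2(\Omega\times(0,T);\cL_2(\cH,\bL))$ is adapted, and
\[
h\coloneqq\Pi(f,g)\in\rL^2(\Omega\times(0,T);\cL_2(\cH,\bV)).
\]
\end{enumerate}
We take a progressively measurable version of $(f,g)$ and extend it by zero for $t>T$.

\begin{prop}\label{prop:Y}
There is an adapted process $Y$ with
\[
Y(t)+\int_0^tAY\srd s=\int_0^th\srd W\qquad\text{for }t\ge0,
\]
whose paths almost surely belong to $\cS_t\cap\rH^\theta(0,t;\rD(A^{1-\theta}))$ for all $t>0$ and $\theta\in[0,\frac12)$.
\end{prop}

\begin{proof}
Let $M_j(t)=(\int_0^th\srd W,\phi_j)$ and $m_j=\E M_j(T)^2$. By (A2) and It\^o's isometry, $\sum_j\lambda_jm_j<\infty$. Set
\[
y_j(t)=\int_0^t\mre^{-\lambda_j(t-s)}\srd M_j(s)=M_j(t)-\lambda_j\int_0^t\mre^{-\lambda_j(t-s)}M_j(s)\srd s,
\]
so that $\rd y_j+\lambda_jy_j\srd t=\rd M_j$. The second formula gives $\sup|y_j|\le2\sup|M_j|$. Doob's inequality and It\^o's isometry therefore yield
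\[
\E\sup_{t\ge0}y_j(t)^2\le16m_j,\qquad \E\int_0^\infty y_j^2\srd t=\frac{m_j}{2\lambda_j}.
\]
Hence $Y=\sum_jy_j\phi_j$ converges almost surely in every $\cS_t$ and solves the equation.

Extend $y_j$ by zero for $t<0$. By the stochastic Fubini theorem, its Fourier transform is $\hat y_j(\xi)=(\lambda_j+i\xi)^{-1}\int_0^T\mre^{-i\xi s}\srd M_j(s)$. Thus $\E|\hat y_j(\xi)|^2=m_j/(\lambda_j^2+\xi^2)$, and for $\theta<\frac12$,
\[
\E\sum_j\lambda_j^{2-2\theta}\int_\R|\xi|^{2\theta}|\hat y_j(\xi)|^2\srd\xi
=\int_\R\frac{|s|^{2\theta}}{1+s^2}\srd s\,\sum_j\lambda_jm_j<\infty.
\]
This is the claimed time regularity. One null set serves for all rational $\theta$, and the other values follow by interpolation.
\end{proof}

\begin{rem}\label{rem:dictionary}
Let us check that this setting contains that of \cite[Thm.~6.1]{BHR}. Denote by $P_\sigma$ the Helmholtz projection of the periodic channel. For $w$ of mean zero, let $Nw$ be a harmonic function with normal derivative $w$ on $\Gamma$ and $0$ on $\Gamma_b$.

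\emph{Spaces.} The elements of $\bH$ are exactly the pairs $(u,w)$ with $w$ of mean zero and $u=P_\sigma u+\nabla Nw$. Hence $(u,w,\eta)\mapsto(P_\sigma u,\eta,w)$ is an isomorphism from $\bH\times\bK$ onto the space $\rX_0$ of \cite{BHR}. It maps $\bD\times\bK$ onto $\rX_1$. Indeed, the coupling condition in $\rX_1$ says that $u$ minus the Stokes extension of $w\mre_2$ lies in $\rH^2$ and vanishes on the boundary. By interpolation and Theorem~\ref{thm:A},
\[
\rX_{1-\theta}\simeq\rD(A^{1-\theta})\times\bK,\qquad(\rX_0,\rX_1)_{1/2,2}\simeq\bV\times\bK.
\]

\emph{Data.} The initial data in \cite{BHR} are sums of two elements of $\bV\times\bK$, so (A1) holds. The noise coefficients there are square integrable with values in $\cL_2(\cH,\rH^{3/2}\times\rH^2)$. We have $\Pi(f,g)=(f-\nabla q,g+q|_\Gamma)$, where
\[
\Delta q=\mdiv f\text{ in }\cF,\qquad \del_yq+q=f_2-g\text{ on }\Gamma,\qquad \del_yq=f_2\text{ on }\Gamma_b.
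\]
By elliptic regularity, $\Pi$ is bounded on $\rH^{3/2}\times\rH^2$. So (A2) holds as soon as $h$ satisfies the boundary conditions of $\bV$. Write $f=P_\sigma f+\nabla\varphi$ and $h=(P_\sigma f+\nabla N\bar g,\bar g)$. Then $\bar g+(N\bar g)|_\Gamma=g+\varphi|_\Gamma$ up to a constant, so $\bar g$ is the function of that name in \cite{BHR}. The compatibility condition \cite[(4.6)]{BHR} asks that $P_\sigma f=\bar g\mre_2$ on $\Gamma$ and $P_\sigma f=0$ on $\Gamma_b$. Since $P_\sigma f$ is tangential, this forces $\bar g=0$. Thus $h=(P_\sigma f,0)$ takes values in $\bV$, and (A2) follows.
\end{rem}

\section{Local-in-time well-posedness}\label{sec:loc}

In this section, we write \eqref{eq:FSI} as an equation in $\bH$ and solve it path by path.

A \emph{strong solution} with lifetime $\tau$, a positive stopping time, is an adapted process $(\bu,\eta)$ on $[0,\tau)$ with the following properties. Almost surely, for all $t<\tau$, we have $\bu\in\cS_t$ and $\eta(t)=\eta_0+\int_0^tw\srd s$, and there is $Q(t)\in\rH^1(\cF)$ such that
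\begin{equation}\label{eq:integrated}
\bu(t)+\int_0^t\begin{pmatrix}(u\cdot\nabla)u-\Delta u\\ \del_x^4(\eta+w)-\frac\kappa2w^2\end{pmatrix}\srd s
+\begin{pmatrix}\nabla Q(t)\\-Q(t)|_\Gamma\end{pmatrix}
=\bu_0+\int_0^t\begin{pmatrix}f\\g\end{pmatrix}\srd W
\end{equation}
in $\bL$. Here $Q$ is the time integral of the pressure, which has a martingale part unless $(f,g)$ takes values in $\bH$. A strong solution is \emph{maximal} if every other one is a restriction of it.

Define
\[
J\eta=\Pi(0,\del_x^4\eta),\qquad B(\bu,\bv)=\Pi\bigl((u\cdot\nabla)v,-\tfrac\kappa2wz\bigr).
\]
Since $\ker\Pi=\bG$, equation \eqref{eq:integrated} holds for some $Q$ if and only if
\begin{equation}\label{eq:abstract}
\rd\bu+\bigl(A\bu+J\eta+B(\bu,\bu)\bigr)\srd t=h\srd W,\qquad\bu(0)=\bu_0.
\end{equation}
In that case, $Q$ is unique, adapted, and continuous in $\rH^1(\cF)$. We note that
\begin{equation}\label{eq:J}
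\nH{J\eta}\le\nK{\eta},\qquad \nK{w}\le C\nD{\bu},\qquad (J\eta,\bu)=(\del_x^2\eta,\del_x^2w).
\end{equation}

\begin{lem}\label{lem:B}
For $\bu,\bv\in\bD$, we have
\begin{align}
\nH{B(\bu,\bv)}^2&\le C\nH{\bu}\nV{\bu}\nV{\bv}\nD{\bv},\label{eq:B}\\
(B(\bu,\bu),\bu)&=\frac{1-\kappa}{2}\int_\T w^3\srd x.\label{eq:flux}
\end{align}
\end{lem}

\begin{proof}
For the fluid component in \eqref{eq:B}, apply \eqref{eq:Lad} to $u$ and $\nabla v$, and use Theorem~\ref{thm:A}. The plate component is of lower order, since $\|wz\|_{\rL^2}\le C\nH{\bu}\nV{\bv}$. The identity \eqref{eq:flux} follows from
\begin{equation}\label{eq:cubic}
\int_\cF(u\cdot\nabla)u\cdot u\srd(x,y)=\frac12\int_\cF\mdiv(|u|^2u)\srd(x,y)=\frac12\int_\T w^3\srd x.\qedhere
\end{equation}
\end{proof}

From here through Proposition~\ref{prop:high}, we use only that $B$ is bilinear and satisfies \eqref{eq:B}. In particular, the results also apply to the linear problem $B=0$.

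Subtracting the process $Y$ from Proposition~\ref{prop:Y} turns \eqref{eq:abstract} into
\begin{equation}\label{eq:pathwise}
\bv'+A\bv=-B(\bu,\bu)-J\eta,\qquad \bu=\bv+Y,\qquad \eta(t)=\eta_0+\int_0^tw\srd s,\qquad\bv(0)=\bv_0,
\end{equation}
with $\bv_0=\bu_0$. We first treat this as a deterministic problem.

\begin{prop}\label{prop:local}
Let $(\bv_0,\eta_0)\in\bV\times\bK$, and let $Y\in\cS_t$ for all $t>0$. Then \eqref{eq:pathwise} has a unique maximal solution, defined on an interval $[0,\tau)$, with $\bv\in\cS_t\cap\cM_t$ for all $t<\tau$. If $\tau<\infty$, then
\begin{equation}\label{eq:blowup}
\nV{\bv(t)}+\nK{\eta(t)}\to\infty\qquad\text{as }t\uparrow\tau.
\end{equation}
For each $t>0$, the set of data $(\bv_0,\eta_0,Y|_{[0,t]})\in\bV\times\bK\times\cS_t$ with $\tau>t$ is open, and $\bv\in\cS_t$ depends continuously on the data in this set.
\end{prop}

\begin{proof}
Let $0<\delta\le1$. By \eqref{eq:B}, \eqref{eq:J}, and the Cauchy-Schwarz inequality in time,
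\[
\|B(\bu,\tilde\bu)\|_{\rL^2(0,\delta;\bH)}\le C\delta^{1/4}\|\bu\|_{\cS_\delta}\|\tilde\bu\|_{\cS_\delta},\qquad
\sup_{t\le\delta}\Bigl\|\int_0^tw\srd s\Bigr\|_{\bK}\le C\delta^{1/2}\|\bu\|_{\cS_\delta}.
\]
Suppose that $\nV{\bv_0}$, $\nK{\eta_0}$, and $\|Y\|_{\cS_\delta}$ are at most $R$, where $R\ge1$. For $\bv$ in the closed ball of radius $2R$ in $\cS_\delta$, form the right-hand side of \eqref{eq:pathwise}. Let $\Psi(\bv)$ be the corresponding solution from Corollary~\ref{cor:MR}. Then
\[
\|\Psi(\bv)\|_{\cS_\delta}\le R+C\delta^{1/4}R^2,\qquad
\|\Psi(\bv)-\Psi(\tilde\bv)\|_{\cS_\delta}\le C\delta^{1/4}R\,\|\bv-\tilde\bv\|_{\cS_\delta}.
\]
So there is $c>0$ such that, for $\delta\le cR^{-4}$, the map $\Psi$ sends the ball into itself with Lipschitz constant $\frac12$. The same estimates show that $\Psi$ is Lipschitz in the data. Hence so are its fixed point and the value $\eta(\delta)$.

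This construction can be started at any time. Any two solutions lie in such a ball for large $R$, which gives uniqueness and a maximal solution. The time step depends only on $R$, which gives \eqref{eq:blowup}. Finally, let $t<\tau$, and choose $R\ge1$ strictly larger than $\|\bv\|_{\cS_t}$, $\sup_{[0,t]}\nK{\eta}$, and $\|Y\|_{\cS_t}$. Finitely many steps of length at most $cR^{-4}$ cover $[0,t]$. Applying the Lipschitz dependence on each step proves the last assertion.
\end{proof}

\begin{cor}\label{cor:local}
Under \textup{(A1)} and \textup{(A2)}, equation \eqref{eq:abstract} has a unique maximal strong solution. Almost surely, $\bu-Y\in\cM_t$ and $\eta\in\rH^1(0,t;\bK)$ for all $t<\tau$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:local} to each path. The triple $(\bu_0,\eta_0,Y|_{[0,t]})$ is $\frF_t$-measurable. By the last assertion of that proposition, $\{\tau>t\}\in\frF_t$, and the solution at time $t$ is $\frF_t$-measurable on this event. Conversely, for any strong solution, $\bu-Y$ solves \eqref{eq:pathwise} almost surely. This gives uniqueness and maximality.
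\end{proof}

\section{Global-in-time well-posedness}\label{sec:glob}

We can now state the main result in full. Recall the energy $\cE=\nH{\bu}^2+\|\del_x^2\eta\|_{\rL^2}^2$ from \eqref{eq:energy}.

\begin{thm}\label{thm:main}
Let $T\in(0,\infty)$ and $\kappa\in\{0,1\}$, and assume \textup{(A1)} and \textup{(A2)}. Then \eqref{eq:FSI} has a unique maximal strong solution $(\bu,\eta)$, with lifetime $\tau>0$.

Write $(\bu_0,\eta_0)=Z_0+\zeta_0$ with $\frF_0$-measurable $Z_0,\zeta_0\in\bV\times\bK$. Then $(\bu,\eta)=Z+\zeta$, where $Z$ is the global solution of the linear problem with initial datum $Z_0$. Almost surely,
\[
\begin{aligned}
Z&\in\rH^\theta(0,T;\rD(A^{1-\theta})\times\bK)\cap\rC([0,T];\bV\times\bK)&&\text{for all }\theta\in[0,\tfrac12),\\
\zeta&\in\rH^1(0,t;\bH\times\bK)\cap\rL^2(0,t;\bD\times\bK)&&\text{for all }t<\tau,
\end{aligned}
\]
and $\zeta$ solves the equations without noise, with the nonlinear terms evaluated at $Z+\zeta$. Moreover, the following holds.
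\begin{enumerate}[(a)]
\item If $\kappa=1$, then $\tau=\infty$ almost surely.
\item If $\kappa=0$, then, up to a null set,
\[
\{\tau>T\}=\Bigl\{\inf_{t<\tau\wedge T}\int_0^t\int_\T w^3\srd x\srd s>-\infty\Bigr\}.
\]
\item If $\kappa=0$, then
\[
\bP(\tau<\infty)\le\Bigl(\frac{L}{2\pi}\Bigr)^7\,\E\Bigl[\cE(0)+\int_0^T\|h\|_{\cL_2(\cH,\bH)}^2\srd t\Bigr].
\]
If in addition $h=0$, then $\tau=\infty$ whenever $\cE(0)<(2\pi/L)^7$.
\end{enumerate}
\end{thm}

By Remark~\ref{rem:dictionary}, the classes for $Z$ and $\zeta$ are those of \cite[Thm.~6.1]{BHR}. The proof consists of two estimates.

\subsection{Basic energy estimate}

Let
\[
\tau_n=n\wedge\inf\{t<\tau:\nV{\bu(t)}+\nK{\eta(t)}\ge n\},
\]
with $\inf\emptyset=\infty$. By \eqref{eq:blowup} and the continuity of $Y$, we have $\tau_n<\tau$ and $\tau_n\uparrow\tau$. For $t<\tau$, set
\[
\cI(t)=2\int_0^t(B(\bu,\bu),\bu)\srd s,\qquad
\Lambda(t)=\int_0^t\|h\|_{\cL_2(\cH,\bH)}^2\srd s,\qquad
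M(t)=2\int_0^t(\bu,h\srd W).
\]
Each stopped process $M(\cdot\wedge\tau_n)$ is a continuous square integrable martingale.

\begin{prop}\label{prop:energy}
Almost surely, for all $t<\tau$,
\begin{equation}\label{eq:Ito}
\cE(t)+2\int_0^t\nV{\bu}^2\srd s+\cI(t)=\cE(0)+\Lambda(t)+M(t).
\end{equation}
Almost surely, if $\cI$ is bounded from below on $[0,\tau)$, then
\begin{equation}\label{eq:finite}
\sup_{t<\tau}\cE(t)+\int_0^\tau\nV{\bu}^2\srd s<\infty.
\end{equation}
\end{prop}

\begin{proof}
The drift in \eqref{eq:abstract} belongs to $\rL^2(0,\tau_n;\bH)$, so It\^o's formula in $\bH$ applies to $\nH{\bu}^2$. By \eqref{eq:form} and \eqref{eq:J}, we have $(A\bu,\bu)=\nV{\bu}^2$ and $2(J\eta,\bu)=\frac{\rd}{\rd t}\|\del_x^2\eta\|_{\rL^2}^2$. This gives \eqref{eq:Ito}.

If $\cI$ is bounded from below, then so is $M$, by \eqref{eq:Ito}. We recall why $M$ is then almost surely bounded from above. For $\alpha,\beta>0$, stop $M(\cdot\wedge\tau_n)$ when it leaves $(-\alpha,\beta)$. By optional stopping, it leaves through $\beta$ with probability at most $\alpha/(\alpha+\beta)$. Letting $n\to\infty$ and then $\beta\to\infty$ gives $\bP(\inf M>-\alpha,\ \sup M=\infty)=0$ for every $\alpha$. Now \eqref{eq:finite} follows from \eqref{eq:Ito}.
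\end{proof}

\subsection{Estimate for the velocities and the displacement}

The next estimate is pathwise and treats all higher norms at once.

\begin{prop}\label{prop:high}
On every path on which \eqref{eq:finite} holds, we have $\tau=\infty$.
\end{prop}

\begin{proof}
Let $\bv=\bu-Y$ and $\Phi=\nV{\bv}^2+\nK{\eta}^2$. By \eqref{eq:MR}, \eqref{eq:J}, \eqref{eq:B}, and Young's inequality,
\[
\begin{aligned}
\Phi'+\nD{\bv}^2
&\le2\nH{B(\bu,\bu)}^2+2\nK{\eta}^2+2\nK{\eta}\nK{w}\\
&\le C\bigl(\nH{\bu}\nV{\bu}^2+\nK{\eta}\bigr)\nD{\bu}+2\nK{\eta}^2\\
&\le\tfrac12\nD{\bu}^2+C\nH{\bu}^2\nV{\bu}^4+C\nK{\eta}^2.
\end{aligned}
\]
Since $\frac12\nD{\bu}^2\le\nD{\bv}^2+\nD{Y}^2$ and $\nV{\bu}^2\le2\Phi+2\nV{Y}^2$, we obtain
\[
\Phi'\le C\bigl(1+\nH{\bu}^2\nV{\bu}^2\bigr)\bigl(\Phi+\nV{Y}^2\bigr)+\nD{Y}^2.
\]
Suppose that $\tau<\infty$. Then $Y\in\cS_\tau$, and $1+\nH{\bu}^2\nV{\bu}^2$ is integrable on $(0,\tau)$ by \eqref{eq:finite}. Gronwall's lemma bounds $\Phi$ on $[0,\tau)$, which contradicts \eqref{eq:blowup}.
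\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Existence and uniqueness were shown in Corollary~\ref{cor:local}. Propositions~\ref{prop:energy} and~\ref{prop:high} show that, almost surely,
\begin{equation}\label{eq:criterion}
\inf_{t<\tau}\cI(t)>-\infty\quad\Longrightarrow\quad\tau=\infty.
\end{equation}

For $B=0$, we have $\cI=0$, so the linear problem has a global solution $Z=(\mathbf U,\Xi)$. By Corollary~\ref{cor:local}, it satisfies $\mathbf U-Y\in\cM_t$ and $\Xi\in\rH^1(0,t;\bK)$ for all $t$. The regularity of $Z$ follows from Proposition~\ref{prop:Y} and \eqref{eq:mixed}. The regularity of $\zeta=(\bu-\mathbf U,\eta-\Xi)$ follows from $\bu-\mathbf U=(\bu-Y)-(\mathbf U-Y)$. Its equation is the difference of the equations for $(\bu,\eta)$ and $Z$.

By \eqref{eq:flux}, we have $\cI(t)=(1-\kappa)\int_0^t\int_\T w^3\srd x\srd s$. Hence \eqref{eq:criterion} gives (a). It also gives (b), because $\cI$ is continuous on $[0,\tau)$.

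For (c), let $k=2\pi/L$. A periodic function $w$ of mean zero has a zero, so $\|w\|_{\rL^\infty}^2\le\|w\|_{\rL^2}\|\del_xw\|_{\rL^2}$. Together with Wirtinger's inequality, this yields
\[
\Bigl|\int_\T w^3\srd x\Bigr|\le\|w\|_{\rL^\infty}\|w\|_{\rL^2}^2\le k^{-7/2}\|w\|_{\rL^2}\|\del_x^2w\|_{\rL^2}^2\le k^{-7/2}\cE^{1/2}\nV{\bu}^2.
\]
Let $\sigma=\inf\{t<\tau:\cE(t)\ge k^7\}$. Before $\sigma$, the right-hand side is at most $\nV{\bu}^2$. Therefore \eqref{eq:Ito} gives
\begin{equation}\label{eq:small}
\cE(\sigma\wedge\tau_n)+\int_0^{\sigma\wedge\tau_n}\nV{\bu}^2\srd s\le\cE(0)+\Lambda(T)+M(\sigma\wedge\tau_n).
\end{equation}
We may assume that $\E\,\cE(0)<\infty$. Taking expectations and letting $n\to\infty$, we find
\[
k^7\,\bP(\sigma<\infty)+\E\int_0^{\sigma\wedge\tau}\nV{\bu}^2\srd s\le\E\bigl[\cE(0)+\Lambda(T)\bigr].
\]
So \eqref{eq:finite} holds almost surely on $\{\sigma=\infty\}$, and $\tau=\infty$ there by Proposition~\ref{prop:high}. This proves the bound on $\bP(\tau<\infty)$. If $h=0$, then $\Lambda=M=0$. In that case, \eqref{eq:small} gives $\sigma=\infty$ and \eqref{eq:finite} on every path with $\cE(0)<k^7$.
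\end{proof}

\section{The boundary flux and the large data problem}\label{sec:gap}

We close by explaining why \cite{BHR} does not settle the case left open in Theorem~\ref{thm:main}. Numbers refer to the version of June 2026.

In the proof of \cite[Prop.~6.2]{BHR}, the equation for the remainder $u$ is tested with $u$. The identity \cite[(6.4)]{BHR} lists the three convective terms that contain the linear stochastic velocity $U$. It does not list $\int_\cF(u\cdot\nabla)u\cdot u$. By \eqref{eq:cubic}, this integral equals $\frac12\int_\T w^3\srd x$, which need not vanish although $w$ has mean zero. For $U=0$, the resulting inequality \cite[(6.9)]{BHR} says that the energy does not increase. The next example shows that this is false, and that no bound $\cE'\le K\cE$ with $K$ independent of the data can replace it.

\begin{prop}\label{prop:example}
Let $\kappa=0$ and $f=g=0$. For every $L>0$ and $K>0$, there is a smooth initial datum in $\bV\times\bK$ whose solution satisfies $\cE'(0)>K\cE(0)$.
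\end{prop}

\begin{proof}
Let $k=2\pi/L$, and set
\[
\psi(x)=-\frac{\sin kx}{k}-\frac{\sin2kx}{2k},\qquad\chi(y)=1-3y^2-2y^3,\qquad v=(-\chi'\psi,\chi\psi'),\qquad z=\psi'.
\]
We have $\mdiv v=0$, $\chi(0)=1$, and $\chi'(0)=\chi(-1)=\chi'(-1)=0$. Hence $\bv=(v,z)\in\bV$. Moreover,
\[
\int_\T z^3\srd x=-3\int_\T\cos^2kx\,\cos2kx\srd x=-\frac{3L}{4}.
\]
Take $\bu_0=\mu\bv$ with $\mu>0$, and $\eta_0=0$. Since $\bu$ is continuous in $\bV$, the identity \eqref{eq:Ito} shows that $\cE$ is of class $\rC^1$ and satisfies \eqref{eq:balance} up to $t=0$. Thus
\[
\cE'(0)=\tfrac34L\mu^3-2\mu^2\nV{\bv}^2,\qquad\cE(0)=\mu^2\nH{\bv}^2.
\]
It suffices to take $\mu$ large.
\end{proof}

The higher-order estimates in \cite[Props.~6.4 and~6.6]{BHR} depend on the energy estimate, so the proof of global existence there is incomplete even without noise.

\begin{rem}
The abstract equation \cite[(5.2)--(5.3)]{BHR} also differs from the system \eqref{eq:FSI} with $\kappa=0$. Its nonlinearity has no plate component, whereas $\Pi((u\cdot\nabla)u,0)$ in general has one, because convection contributes to the pressure on $\Gamma$. We have taken the partial differential equation as the meaning of the theorem.

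One could instead evaluate \cite[(5.3)]{BHR} on the solenoidal component of the state, as is done in \cite[Lemma~5.3]{BHR}. This corresponds to
\[
B(\bu,\bv)=\bigl(P_\sigma[(P_\sigma u\cdot\nabla)P_\sigma v],0\bigr).
\]
This map satisfies \eqref{eq:B}, since $P_\sigma$ is bounded on $\rL^2$, $\rH^1$, and $\rH^2$. It also satisfies $(B(\bu,\bu),\bu)=0$, since $P_\sigma u$ is tangential. By \eqref{eq:criterion}, the corresponding equation has global solutions for all data, with the regularity of Theorem~\ref{thm:main}. It is, however, a different equation from \eqref{eq:FSI}.
\end{rem}

Proposition~\ref{prop:example} refutes the energy inequality of \cite{BHR}, but it does not produce a singularity. By Theorem~\ref{thm:main}(b), the global assertion for $\kappa=0$ is equivalent to the statement that, almost surely, $\int_0^t\int_\T w^3\srd x\srd s$ cannot become unbounded from below in finite time. We do not know whether this holds for large data.

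\end{document}
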